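\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Semi-degree thresholds for spanning $H$-subdivisions and perfect $H$-subdivision tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H$ be a digraph with $h$ arcs and no isolated vertices. Cheng, Wang and Yan proved that, for some constant $C$, minimum semi-degree $\frac{n+h}{2}-1$ forces a spanning $H$-subdivision in a digraph of order $n\geq Ch$. We show that any minimum semi-degree greater than $\frac n2+\frac{h^2}{12n}$ suffices, and that the constant $\frac1{12}$ is best possible. We also determine the exact threshold of every individual $H$ when $n\geq Ch$ and $n>2\Delta(H)^2$. It never exceeds $\lceil\frac{n+1}{2}\rceil$, which solves a problem of Babu and Diwan.

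For perfect tilings by $m\leq n/C(H)$ subdivisions of prescribed orders, we lower the bound $\frac{n+m+h}{2}-1$ of Cheng, Wang and Yan to $\frac{n+m}{2}$ and remove their restriction on the total order of the small tiles.
\end{abstract}

\section{Introduction}

An \emph{$H$-subdivision} arises from a digraph $H$ when its arcs are replaced by internally disjoint directed paths of positive length. It is \emph{spanning} in a digraph $D$ if it uses every vertex of $D$. Throughout, $H$ has $h\geq1$ arcs and no isolated vertices, $d(u)=d^+(u)+d^-(u)$, and $\Delta(H)=\max_u d(u)$. The \emph{minimum semi-degree} $\delta^0(D)$ is the least in- or out-degree in $D$. Let $\delta^*(n,H)$ be the least integer $d$ such that every $n$-vertex digraph with $\delta^0\geq d$ has a spanning $H$-subdivision. When $H$ is a $2$-cycle, Ghouila-Houri's theorem \cite{GH} says that $\delta^*(n,H)=\lceil n/2\rceil$.

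Pavez-Sign\'e \cite{Pavez} conjectured that minimum degree $(\frac12+\eps)n$ forces a spanning subdivision of any graph without isolated vertices that has at most $n/C_0(\eps)$ edges. Lee \cite{Lee} proved this, also for digraphs. Cheng, Wang and Yan then replaced the term $\eps n$ by one that depends only on $h$.

\begin{theorem}[{\cite[Theorem 1.3]{CWY}}]\label{thm:CWY}
For some constant $C$, we have $\delta^*(n,H)\leq\lceil\frac{n+h}{2}\rceil-1$ whenever $n\geq Ch$.
\end{theorem}

They remark that $h/2-1$ can be replaced by a parameter $m_H$, defined in Section~\ref{sec:prep}, which may itself equal $h/2-1$. Later work has concentrated on the lengths of the paths. Wang and Wei obtained nearly equal lengths at semi-degree $(\frac12+\eps)n$ \cite{WW1}, and suitable prescribed lengths in graphs of minimum degree $n/2+\lfloor h/3\rfloor$ \cite{WW2}. Wang, Wei and Yan \cite{WWY} treated robust outexpanders. Both \cite{CWY} and \cite{WW2} give partial answers to the following question.

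\begin{problem}[Babu and Diwan \cite{BD}]\label{prob:BD}
Let $H$ be a graph without isolated vertices. If $n$ is large in terms of $H$, must an $n$-vertex graph of minimum degree at least $(n+1)/2$ have a spanning $H$-subdivision?
\end{problem}

Our first theorem answers this affirmatively, for digraphs, and identifies the correct second-order term in Theorem~\ref{thm:CWY}.

\begin{theorem}\label{thm:A}
There is an absolute constant $C$ such that every digraph $D$ of order $n\geq Ch$ with
\[
\delta^0(D)>\frac n2+\frac1n\min\Big\{\frac{h^2}{12},\ \Delta(H)^2\Big\}
\]
has a spanning $H$-subdivision.
\end{theorem}

The constant $1/12$ cannot be reduced, however large $C$ is.

\begin{proposition}\label{prop:lower}
Whenever $n\geq2h$, some $H$ with $h$ arcs satisfies
\[
\delta^*(n,H)\geq\Big\lfloor\frac n2\Big\rfloor+\Big\lfloor\frac{h^2}{12(n+5h)}\Big\rfloor .
\]
\end{proposition}

In particular, the best constant in Lee's theorem for digraphs is $C_0(\eps)=(1+o(1))(12\eps)^{-1/2}$ as $\eps\to0$.

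For a given $H$ the threshold can lie well below $n/2$. To describe it, define two sets of integers, with all choices of signs allowed:
\begin{align*}
\Sigma(H)&=\Big\{\tfrac12\sum_{u\in V(H)}\pm(d(u)-2)\Big\},\\
\Sigma'(H)&=\Sigma(H)\cup\Big\{\tfrac12\big(d^+(x)-d^-(x)\big)+\tfrac12\sum_{u\neq x}\pm(d(u)-2):x\in V(H)\Big\}.
\end{align*}
Write $e(Y,X)$ for the number of arcs from $Y$ to $X$. Let $\Lambda(H)$ be the set of numbers $|Z|+e(Y,X)$, taken over all partitions $V(H)=X\cup Y\cup Z$ with $X,Y\neq\emptyset$ and no arc from $X\cup Z$ to $Y\cup Z$. Thus $0\in\Lambda(H)$ exactly when $H$ is disconnected. Call $H$ \emph{separable} if it is a single arc, or the union of two subdigraphs that each have an arc and share at most one vertex.

\begin{theorem}\label{thm:B}
There is an absolute constant $C$ with the following property. Let $n\geq Ch$ and $0\leq j\leq n$, where $j\equiv n\pmod 2$. Then $\delta^*(n,H)\leq(n-j)/2$ if and only if
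\begin{itemize}
\item[(a)] $\{-j,-j+2,\ldots,j\}\subseteq\Sigma(H)$;
\item[(b)] $\{-j,-j+1,\ldots,j\}\subseteq\Sigma'(H)$;
\item[(c)] if $j\geq2$, then $\{0,1,\ldots,j-2\}\subseteq\Lambda(H)$; and
\item[(d)] if $j=1$, then $H$ is separable.
\end{itemize}
\end{theorem}

Together, the two theorems give the exact threshold.

\begin{corollary}\label{cor:exact}
Let $n\geq Ch$ and $n>\min\{h^2/6,\,2\Delta(H)^2\}$. Then $\delta^*(n,H)=(n-j)/2$, where $j\geq0$ is the largest integer of the same parity as $n$ that satisfies \textup{(a)--(d)}. If there is no such $j$, then $\delta^*(n,H)=\lfloor n/2\rfloor+1$.
\end{corollary}

For instance, a non-separable $H$ has threshold $\lceil n/2\rceil$ if $0\in\Sigma(H)$, and $\lceil(n+1)/2\rceil$ otherwise. For regular $H$, the second condition on $n$ follows from the first. The proofs also settle the undirected setting.

\begin{corollary}\label{cor:graphs}
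Let $H$ be a graph with $h$ edges and no isolated vertices, and let $n\geq Ch$.
\begin{itemize}
\item[(i)] If $n>2\Delta(H)^2$, then minimum degree at least $(n+1)/2$ forces a spanning $H$-subdivision in an $n$-vertex graph.
\item[(ii)] For $j$ as in Theorem~\ref{thm:B}, minimum degree at least $(n-j)/2$ forces one if and only if \textup{(a)} and \textup{(d)} hold and, when $j\geq2$, the graph $H$ is disconnected.
\end{itemize}
\end{corollary}

A \emph{perfect $H$-subdivision tiling} of $D$ is a family of $H$-subdivisions whose vertex sets partition $V(D)$. Cheng, Wang and Yan \cite[Theorem 1.5]{CWY} found such tilings with prescribed orders $n_1,\ldots,n_m\geq|V(H)|+3h$ when $n\geq Cm$ and $\delta^0(D)\geq\frac{n+m+h}{2}-1$. They also required that $\sum_{n_i<\alpha n}n_i\leq\beta n$ for small constants $\alpha,\beta$. We drop this requirement and the dependence of the degree on $h$.

\begin{theorem}\label{thm:C}
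For every $H$ there is $C=C(H)$ with the following property. Let $n=n_1+\cdots+n_m\geq Cm$, where $n_i\geq|V(H)|+3h$ for all $i$. Then every $n$-vertex digraph $D$ with $\delta^0(D)\geq(n+m)/2$ has a perfect $H$-subdivision tiling with orders $n_1,\ldots,n_m$.
\end{theorem}

The usual example for El-Zahar's conjecture shows that this is tight for every $H$ whose degrees are all even. Add $m-1$ universal vertices to a complete bipartite digraph whose classes are as equal as possible; then $\delta^0=\lceil(n+m)/2\rceil-1$. A bipartite $H$-subdivision has an even number of arcs, so its order has the parity of $h-|V(H)|$. If every $n_i$ has the other parity, then every tile needs a universal vertex.

Molla and Treglown \cite{MT} showed that $\delta^0(D)\geq(n+m)/2+o(n)$ gives a partition into $m$ cycles of any prescribed lengths at least $3$ and any orientations. With $H$ a $2$-cycle, Theorem~\ref{thm:C} removes their error term for $m\leq n/C$ directed cycles of length at least $8$.

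Like \cite{CWY}, we combine a stability argument with the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Our three extremal structures are those of \cite{CWY}, and they appear earlier in work of DeBiasio, K\"uhn, Molla, Osthus and Taylor \cite{DKMOT}. The numbers in $\Sigma(H)$ are the bipartite imbalances used in \cite{Lee1,CWY}. The main new step is to play the number of disjoint atypical arcs against the size of a star of such arcs, at whose centre we can put a branch vertex.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prep} contains notation, three elementary lemmas, the lower bounds and an outline. Sections~\ref{sec:stable} and~\ref{sec:ext} treat the non-extremal and extremal cases. Section~\ref{sec:end} states what remains open, and the structure lemma is proved in the appendix.

\section{Preparations for Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:prep}

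\subsection{Definitions and notation}

Digraphs have no loops or parallel arcs, but may have $2$-cycles. Paths and cycles are directed, and $V=V(D)$. A \emph{linear forest} is a set $M$ of arcs forming vertex-disjoint paths, and $V(M)$ is the set of ends of these arcs. Constants in a hierarchy $\alpha\ll\beta$ are chosen from right to left.

A \emph{labelling} of $D$ is a pair of maps $a,b:V\to\{0,1\}$. The \emph{type} of $v$ is the word $a(v)b(v)$, and $V_{ij}$ is the class of vertices of type $ij$. Vertices of type $00$ or $11$ are \emph{steady}. Put
\[
T_i=a^{-1}(i),\qquad S_i=b^{-1}(i),\qquad r=|V_{10}|-|V_{01}|=|S_0|-|T_0|.
\]
The \emph{charge} of an ordered pair $uv$ is $c(uv)=a(v)-b(u)$, and the charge of a set of arcs is the sum of their charges. A pair is \emph{positive}, \emph{neutral} or \emph{negative} according to its charge, so positive arcs go from $S_0$ to $T_1$. Arcs that are not neutral are \emph{crossing}. The \emph{state} of a neutral pair $uv$ is $b(u)$.

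For $u\in V(H)$, let
\[
w_{10}(u)=-w_{01}(u)=\tfrac12(d(u)-2),\qquad w_{00}(u)=-w_{11}(u)=\tfrac12(d^+(u)-d^-(u)).
\]
For an injection $\phi:V(H)\to V$, let $\Phi(\phi)=\sum_u w_{\tau(u)}(u)$, where $\tau(u)$ is the type of $\phi(u)$.

\begin{lemma}\label{lem:charge}
If $F\subseteq D$ is an $H$-subdivision whose branch vertices are given by $\phi$, then $c(F)=\Phi(\phi)+|V(F)\cap V_{10}|-|V(F)\cap V_{01}|$.
\end{lemma}

\begin{proof}
We have $c(F)=\sum_{v\in V(F)}\big(d_F^-(v)(a(v)-\frac12)-d_F^+(v)(b(v)-\frac12)\big)$. The summand is $a(v)-b(v)$ at an inner vertex of a path, and $a(v)-b(v)+w_{\tau(u)}(u)$ at $v=\phi(u)$.
\end{proof}

Let $\mu=\min\{|s|:s\in\Sigma(H)\}$. This is the parameter $m_H$ of \cite{CWY}. Once a vertex $x\in V(H)$ is fixed, a \emph{$\tau$-value} is an integer of the form $w_\tau(x)+\sum_{u\neq x}\pm w_{10}(u)$.

\begin{lemma}\label{lem:H}
Let $\mu\geq1$. After reversing all arcs of $H$ if necessary, there is a vertex $x$, with degrees $d^+\geq d^-$, for which $\Phi_{10}:=\mu$ is a $10$-value and the following hold for some $00$-value $\Phi_{00}$.
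\begin{itemize}
\item[(i)] $3\mu+3\leq h+d^-$.
\item[(ii)] $0\leq\Phi_{10},\Phi_{00}\leq\min\{h/2,\,d^+-1\}$.
\item[(iii)] If $d^-\leq\mu+1$, then $\Phi_{00}=\mu+1-d^-$.
\item[(iv)] If $d^-\geq\mu+2$, there is an $11$-value $\Phi_{11}$ with $0\leq\Phi_{11}\leq\min\{h/2,\,d^--1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose signs with $\sum_u\pm w_{10}(u)=\mu$. Changing the sign of a positive term gives a sum at most $-\mu$, so each positive term is at least $\mu$. Let $x$ contribute a positive term, and assume $d^+\geq d^-$. Then $d(x)>2$, so $\mu$ is a $10$-value.

Each of the $\ell$ vertices of degree $1$ contributes $-\frac12$. Change the sign at $x$, and then at these vertices one by one. The sum increases in steps of $1$ and never equals $-\mu+1$. Hence $d(x)\geq2\mu+2+\ell$. At least $d^+-d^--\ell$ neighbours of $x$ are incident with an arc of $H-x$, so
\[
2h\geq2d(x)+d^+-d^--\ell=3d(x)-\ell-2d^-\geq6\mu+6-2d^-.
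\]
This proves (i). The bounds on $\Phi_{10}$ follow from $2\mu+2\leq d(x)\leq h$.

The original signs at the vertices $u\neq x$ give the $00$-value $\mu+1-d^-$ and the $11$-value $\mu+1-d^+$. If $d^-\leq\mu+1$, the former satisfies (ii) and (iii). Otherwise both are negative, while the opposite signs give the positive $00$-value $d^+-1-\mu$ and the positive $11$-value $d^--1-\mu$. For $\tau\in\{00,11\}$, let $\Phi_\tau$ be the least non-negative $\tau$-value. Changing the signs one at a time shows that $\Phi_\tau<|d(u)-2|\leq d(u)$ for some $u\neq x$. Also $\Phi_\tau\leq d(x)-2$. Since $d(u)+d(x)\leq h+2$, we get $\Phi_\tau\leq h/2$.
\end{proof}

In the next lemma, each vertex outside $V(M)$ counts as a trivial path of $M$. An arc $vu$ whose head $u$ is the first vertex of a path of $M$ is \emph{returning} if $v$ lies on the same path, and \emph{spare} otherwise.

\begin{lemma}\label{lem:forest}
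In a digraph $G$, choose a linear forest $M$ with $N=|M|$ maximum and, subject to this, with $|V(M)|$ maximum. Let $X$ be the set of tails of spare arcs, and let $Y$ be the set of vertices with an in-neighbour outside $V(M)$. Then $|X|+|Y|\leq N$, and there are at most $2(N-|Y|)$ returning arcs.
\end{lemma}

\begin{proof}
By maximality, each vertex of $X$ is the tail of an arc of $M$, and each vertex of $Y$ is the head of one. Let $xy\in M$ with $y\in Y$, and let $wy$ be an arc with $w\notin V(M)$. If $xu$ were spare, then $M-xy+xu+wy$ would be a larger linear forest, even if $u=w$. So $x\notin X$, and $|X|+|Y|\leq N$.

Moreover, $xy$ is the first arc of its path, as otherwise $M-xy+wy$ covers more vertices. If $yx$ is an arc, then $y$ is not last on the path, as otherwise $M-xy+wy+yx$ is larger. Thus a tail of a returning arc that lies in $Y$ has a successor outside $Y$. Returning arcs have distinct tails, each of which is the head of an arc of $M$. Exactly $N-|Y|$ such heads lie outside $Y$, and the bound follows.
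\end{proof}

\subsection{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $t=\lfloor h^2/(12(n+5h))\rfloor\leq h/60$. If $t=0$, take $H$ connected and let $D$ consist of two disjoint complete digraphs of nearly equal orders. So let $t\geq1$. Choose $\beta\equiv h\pmod2$ with $|\beta-h/6|\leq1$, and put $\alpha=(h-3\beta)/2$ and $z=\beta-2t-3$. Then $z\geq h/6-6t\geq t$ and $\alpha\geq h/4-2t$, so
\[
z\alpha\geq h^2/24-2th\geq t\lceil n/2\rceil.
\]
Let $H$ consist of $\alpha$ two-cycles through a vertex $x$ and $\beta$ transitive triangles with source $x$, all disjoint apart from $x$. Then $\Sigma(H)=\{\pm(\alpha+\beta-1)\}$.

Start with a complete bipartite digraph whose classes $V_{01},V_{10}$ have sizes $\lfloor n/2\rfloor,\lceil n/2\rceil$. In each class $K$, take disjoint sets $P,Q$ with $|P|=t$ and $|Q|=z$. Add all arcs from $K$ to $P$. Also give each vertex of $K$ arcs from $t$ vertices of $Q$, running through $Q$ cyclically, so that no vertex of $Q$ is used more than $\alpha$ times. Discard loops. The resulting digraph has $\delta^0\geq\lfloor n/2\rfloor+t-1$.

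By Lemma~\ref{lem:charge}, a spanning $H$-subdivision $F$ has $|c(F)|\geq\alpha+\beta-2$, so it has at least this many arcs inside one class. Each of them enters $P$ or is one of the arcs added at $Q$. The image of $x$ lies in at most one of $P,Q$, and so accounts for at most $\alpha$ of these arcs. All other vertices of $F$ have in-degree at most $2$ and out-degree at most $1$. The total is at most $\alpha+2t+z=\alpha+\beta-3$, a contradiction.
\end{proof}

For odd $n$, let $J_n$ consist of two complete digraphs of order $(n+1)/2$ with one common vertex. For $n\geq Ch$,
\begin{equation}\label{eq:J}
J_n\text{ has a spanning $H$-subdivision if and only if $H$ is separable.}
\end{equation}
Indeed, in such a subdivision either each path stays in one of the two complete digraphs, or some arc of $H$ is a bridge. In both cases $H$ is separable. Conversely, $J_n$ has a Hamilton path. If $H$ is the union of two parts as in the definition, embed them in the two complete digraphs and subdivide one arc in each.

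\begin{proof}[Necessity in Theorem~\ref{thm:B}]
Suppose that $\delta^*(n,H)\leq(n-j)/2$. Condition (d) follows from \eqref{eq:J}. For the others we use labelled digraphs whose arcs are all the neutral pairs of distinct vertices.

Let $|r|\leq j$. Take $V_{11}=\emptyset$, $|V_{00}|\in\{0,1\}$ with $|V_{00}|\equiv n-r\pmod 2$, and $|V_{10}|-|V_{01}|=r$. Then $\delta^0=\lfloor(n-|r|)/2\rfloor\geq(n-j)/2$, and a spanning subdivision has $\Phi(\phi)=-r$ by Lemma~\ref{lem:charge}. This gives (a) and (b).

Let $0\leq r\leq j-2$. Take $V_{01}=\emptyset$, $|V_{10}|=r$, and $V_{00},V_{11}$ as equal as possible. Again $\delta^0\geq(n-j)/2$. In a spanning subdivision, let $X,Y,Z$ be the sets of branch vertices in $V_{00},V_{11},V_{10}$, respectively. No path of positive length goes from $V_{00}\cup V_{10}$ to $V_{11}\cup V_{10}$. Hence $X,Y\neq\emptyset$, and $H$ has no arc from $X\cup Z$ to $Y\cup Z$. Each path from $Y$ to $X$ has exactly one inner vertex in $V_{10}$, and the other paths have none. So $r=|Z|+e(Y,X)$, which gives (c).
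\end{proof}

\subsection{Proof structure for the main theorems}

For Theorems~\ref{thm:A} and~\ref{thm:B}, we fix absolute constants $1/C\ll\gamma\ll\eps\ll1$. For Theorem~\ref{thm:C}, we take $1/C\ll\gamma\ll\eps\ll1/h$. Since $\Sigma(H)\subseteq[-h,h]$, condition (a) implies $j\leq h$. So in all remaining proofs we have
\[
1/n\ll\gamma\qquad\text{and}\qquad\delta^0(D)\geq(1/2-\gamma)n.
\]
As in \cite{CWY}, call $D$ \emph{$\eps$-stable} if $e(X,Y)>\eps^2n^2$ for all sets $X,Y$, not necessarily disjoint, of size at least $(1/2-\eps)n$.

If $D$ is stable, absorption lets us prescribe the branch vertices and all path lengths. Otherwise $D$ has a labelling in which almost all neutral pairs are arcs. Lemma~\ref{lem:charge} then requires crossing arcs of total charge $\Phi(\phi)+r$. We find these first and complete the subdivision with neutral arcs.

\section{Non-extremal case: proofs of the main theorems}\label{sec:stable}

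In this section $D$ is $\eps$-stable.

\subsection{Path-covering and absorbing lemmas}

A digraph of order $n$ is a \emph{robust $(\nu,\tau)$-outexpander} if, for each set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$. K\"uhn, Osthus and Treglown \cite{KOT} proved that for $1/n\ll\nu\leq\tau\ll\xi<1$, every such digraph with $\delta^0\geq\xi n$ has a Hamilton cycle. We need the following standard consequence; compare \cite{CWY,DKMOT}.

\begin{lemma}[Path-Covering Lemma]\label{lem:ham}
If $W\subseteq V$ and $|W|\leq\eps^3n$, then $D-W$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Let $\nu=\eps^3$, $\eps\ll\tau\ll1$ and $n'=n-|W|$. Take $S\subseteq V\setminus W$ with $\tau n'<|S|<(1-\tau)n'$, and let $R$ be the set of vertices of $D-W$ with at least $\nu n'$ in-neighbours in $S$.

If $|S|\leq(1/2-\eps)n$, then $|S|(1/2-2\eps^3)n\leq|S||R|+\nu n^2$, so $|R|\geq(1/2-\eps/2)n$. If $|S|\geq(1/2+\eps/2)n$, then $R=V\setminus W$. In the remaining range, stability and $e(S,V\setminus(W\cup R))\leq\nu n^2$ give $|R|\geq(1/2+\eps-\eps^3)n$. In each case $|R|\geq|S|+\nu n'$, so the theorem of \cite{KOT} applies.
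\end{proof}

A related result for robust outexpanders, with a restriction on the total length of the short paths, is given in \cite{WWY}.

\begin{lemma}[Absorbing Lemma]\label{lem:link}
Let $U\subseteq V$ with $|U|\leq\gamma n$, and let $g\leq\gamma n$. For $1\leq i\leq g$, let $u_i\neq v_i$ be vertices of $U$ and let $\ell_i\geq2$ be an integer, where $\sum_i\ell_i=n-|U|$. Then there are $u_i$--$v_i$ paths with exactly $\ell_i$ inner vertices whose interiors partition $V\setminus U$.
\end{lemma}

\begin{proof}
Choose $\gamma\ll\rho\ll1/K\ll\eps$ with $K$ an integer, and put $t=\lfloor\rho n\rfloor$. Let $R$ be a random $t$-subset of $V\setminus U$. By stability and the Azuma--Hoeffding inequality \cite{JLR}, we may assume that $e(N^+(u)\cap R,N^-(v)\cap R)\geq\eps^2t^2/2$ for all $u,v\in V$. So, while at most $\eps^2t/10$ vertices of $R$ have been used, any two vertices can be joined through two unused vertices of $R$. By first walking greedily in $R$, we can prescribe any number of inner vertices between $2$ and $4K+4$.

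An arc $xy$ \emph{absorbs} $v$ if $xv$ and $vy$ are arcs, and a group of arcs absorbs $v$ if one of its members does. We draw $t$ groups of $K$ arcs in turn. Each arc is uniform among the arcs disjoint from $U\cup R$ and from all earlier arcs. By stability, it absorbs a given vertex $v$ with conditional probability at least $\eps^2/2$. Hence a group fails to absorb $v$ with probability at most $1/100$. By Markov's inequality, it absorbs at least $3t/4$ vertices of $R$ with probability at least $24/25$. We draw each group conditioned on this event. It then fails for $v$ with probability at most $1/96$, whatever the earlier groups are. By Chernoff's bound, we may assume that every vertex is absorbed by at least $3t/4$ groups.

Using stability, join these $Kt$ arcs in order, with two new vertices outside $U\cup R$ between consecutive arcs. By Lemma~\ref{lem:ham}, the rest of $D-(U\cup R)$ has a Hamilton cycle, and the end of our path has an out-neighbour on it. So the path extends to a Hamilton path of $D-(U\cup R)$. Cut it into $t$ \emph{absorbing blocks} of $4K$ vertices, each containing one group, followed by single-vertex blocks. Give weight $4K+1$ to the former and weight $1$ to the latter. The total weight is $n-|U|=\sum_i\ell_i$.

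Treat $i=1,\ldots,g$ in turn. If $\ell_i\leq4K+4$, join $u_i$ to $v_i$ through $\ell_i$ vertices of $R$. Otherwise take the longest initial run of unused blocks of weight at most $\ell_i-4$. Its weight is at least $\ell_i-4-4K$. Join $u_i$ to its start and its end to $v_i$ through $R$, so that its weight and the number of vertices taken from $R$ add up to $\ell_i$.

At most $s=(4K+4)g$ vertices of $R$ are used in all, and the unused blocks have total weight at most $s$. The number $t'$ of uncovered vertices of $V\setminus U$ equals the number of absorbing blocks used. In the bipartite graph that joins each of these blocks to the uncovered vertices it absorbs, all degrees are at least $3t/4-s\geq t'/2$. Hall's theorem gives a perfect matching. Inserting each vertex into its block completes the paths.
\end{proof}

\subsection{Completion of the non-extremal case}

For Theorems~\ref{thm:A} and~\ref{thm:B}, put $m=1$ and $n_1=n$. Choose the branch vertices of $m$ disjoint copies of $H$ arbitrarily; there are at most $2hm\leq\gamma n$ of them. Give each arc of the $i$th copy a number at least $2$, so that these numbers sum to $n_i-|V(H)|$. Lemma~\ref{lem:link} now proves all three theorems for stable $D$.

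\section{Extremal case: proofs of the main theorems}\label{sec:ext}

\subsection{Extremal cases and properties}

A \emph{$\zeta$-labelling} is a labelling together with a set of \emph{core} vertices such that the following hold.
\begin{itemize}
\item[(L1)] At most $\zeta n$ vertices are non-core, and the sizes of $S_0,S_1,T_0,T_1$ are within $\zeta n$ of $n/2$.
\item[(L2)] Each core vertex lies in at most $\zeta n$ neutral pairs of core vertices that are not arcs.
\item[(L3)] Each vertex $v$ has at least $\sqrt\zeta n$ core out-neighbours in $T_{b(v)}$ and at least $\sqrt\zeta n$ core in-neighbours in $S_{a(v)}$.
\item[(L4)] The classes that meet the core are $V_{00},V_{11}$ (case \textbf{EC1}), or $V_{01},V_{10}$ (case \textbf{EC2}), or all four (case \textbf{EC3}). Each of them has at least $\sqrt\zeta n$ core vertices.
\end{itemize}

\begin{lemma}\label{lem:structure}
If $D$ is not $\eps$-stable, then it has a $\zeta$-labelling with $\zeta\in\{\eps^{1/3},\eps^{1/7}\}$. Moreover, \textup{(L1)} and \textup{(L2)} hold with $\zeta/10$ in place of $\zeta$, and \textup{(L3)} and \textup{(L4)} hold with $2\sqrt\zeta$ in place of $\sqrt\zeta$. If $D$ is symmetric, we can ensure that only two classes are non-empty.
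\end{lemma}

The proof is in Appendix~\ref{app}. In the rest of this subsection, $D$ has a $\zeta$-labelling with $1/n\ll\zeta\ll1$, we have $h\leq\zeta n$, and $k$ is an integer with $|k|\leq\zeta n$ and $\delta^0(D)\geq(n+k)/2$. Put
\[
p=\tfrac12(n+k)-|T_0|,\qquad q=\tfrac12(n+k)-|S_1|.
\]
Each vertex of $S_0$ is the tail of at least $p$ positive arcs, and each vertex of $T_1$ is the head of at least $q$. We have $|p|,|q|,|r|\leq2\zeta n$ and
\begin{equation}\label{eq:pq}
p+q=k+r,\qquad p-q=|V_{11}|-|V_{00}|,\qquad|T_1|=\tfrac12(n-k)+p.
\end{equation}
Exchanging the labels $0$ and $1$ negates $c$ and $\Phi$, and turns $(p,q,r)$ into $(k-p,k-q,-r)$. So we may arrange either $r\geq0$ or $q\geq k/2$, as we wish.

\begin{lemma}\label{lem:supply}
\textup{(i)} There is a linear forest of at least $k+r$ positive arcs, and one of at least $k-r$ negative arcs.

\textup{(ii)} In EC1 there is a linear forest of at least $k+r+2$ positive arcs, none of which has both ends in $V_{10}$.
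\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:forest} to the digraph $G$ of positive arcs. We may assume $N<n/5$, so there are $w\in S_0$ and $u\in T_1$ outside $V(M)$. As $N_G^+(w)\subseteq Y$ and $N_G^-(u)\subseteq X$, we get $N\geq p+q$. Symmetry gives the rest of (i).

For (ii), omit from $G$ the arcs inside $V_{10}$, and take $w\in V_{00}$ and $u\in V_{11}$. Since $w\in T_0$, $u\in S_1$ and there are no loops, we have $d_G^+(w)\geq p+1$ and $d_G^-(u)\geq q+1$.
\end{proof}

A \emph{port} is a neutral arc with both ends in the core.

\begin{lemma}\label{lem:connect}
Let $|W|\leq\sqrt\zeta n/4$ and $u\neq v$. In EC1, assume that the pair $uv$ is neutral. Then there is a $u$--$v$ path of neutral arcs that contains a port and has at most three inner vertices, all in the core and outside $W$. Two inner vertices suffice if $u$ or $v$ is core, or in EC1. In EC1, all arcs of the path have the state of $uv$.
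\end{lemma}

\begin{proof}
Suppose that $u$ is core. By (L3), $v$ has at least $\sqrt\zeta n/2$ core in-neighbours of one type $i\,a(v)$. If $i=b(u)$, as is always so in EC1, then by (L2) one of them outside $W$ is an out-neighbour of $u$. Otherwise choose one of them, say $v'\notin W\cup\{u\}$. By (L2) and (L4), we can join $u$ to $v'$ through a new core vertex of type $b(u)\,i$. The case in which $v$ is core is symmetric. If neither is core, first move from $u$ to a core out-neighbour given by (L3).
\end{proof}

The next lemma is proved by a switching argument of the kind used by Sauer and Spencer \cite{SS}.

\begin{lemma}\label{lem:insert}
Let $F\subseteq D$ have at most $\sqrt\zeta n/4$ vertices, including all non-core vertices, and let $u_1v_1,\ldots,u_gv_g$ be disjoint ports of $F$. Let $W_1,\ldots,W_g$ partition $V\setminus V(F)$. Suppose that each $W_i$ either lies in $V_{ss}$, where $s$ is the state of $u_iv_i$, or has $|W_i\cap V_{01}|=|W_i\cap V_{10}|>0$. Then the ports can be replaced by $u_i$--$v_i$ paths with $|W_i|$ inner vertices whose interiors partition $V\setminus V(F)$.
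\end{lemma}

\begin{proof}
We can order each $W_i$ so that all consecutive pairs in $u_iW_iv_i$ are neutral. For $s=0$, list the vertices of type $00$, then one of type $01$, then those of type $11$, and then the rest alternately. Now permute the vertices of $V\setminus V(F)$ among their positions, preserving types, so that as few consecutive pairs as possible are non-arcs.

Suppose that a non-arc remains. It has an end $y\notin V(F)$. Write $z^-$ and $z^+$ for the predecessor and successor of a vertex $z$. At least $\sqrt\zeta n/2$ vertices $z\notin V(F)\cup\{y^-,y,y^+\}$ have the type of $y$. By (L2), for all but at most $4\zeta n$ of them, the pairs $y^-z$, $zy^+$, $z^-y$ and $yz^+$ are arcs. Exchanging $y$ with such a $z$ contradicts minimality.
\end{proof}

For a set $M$ of crossing arcs, the \emph{pieces} are the components of $M$ together with the non-core vertices outside $V(M)$. A piece that is a path from $u$ to $v$ has \emph{type} $a(u)b(v)$. Note that $a(u)-b(v)$ is the sum of $a-b$ over its vertices, minus its charge. So in EC1, for a linear forest $M$,
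\begin{equation}\label{eq:pieces}
\#\{\text{pieces of type }10\}-\#\{\text{pieces of type }01\}=r-c(M).
\end{equation}

\begin{lemma}\label{lem:EC1}
Suppose that the labelling from Lemma~\ref{lem:structure} is in EC1. Then $D$ has a spanning $H$-subdivision if
\begin{itemize}
\item[(i)] $\delta^0(D)\geq(n-1)/2$ and $D\not\cong J_n$, or
\item[(ii)] $k\leq-2$ and $\min\{|r|,-k-2\}\in\Lambda(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $r\geq0$. We shall choose a linear forest $M$ of at most $r+2$ crossing arcs and a set of branch vertices. We then arrange the unused pieces along the arcs of $H$ so that all pairs still to be joined are neutral and both states occur. This suffices: Lemma~\ref{lem:connect} joins the pairs, and Lemma~\ref{lem:insert} inserts the remaining vertices at one port of each state.

(i) It is enough to find $M$ with $c(M)=r$ and a piece of type $10$. We then put the branch vertices on core vertices of $V_{00}\setminus V(M)$. By \eqref{eq:pieces}, all pieces can be listed along one arc, in the order used in Lemma~\ref{lem:insert}.

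Suppose that $2|V_{10}|>r+1$. Take $r+1$ arcs from Lemma~\ref{lem:supply}(ii). Some vertex of $V_{10}$ meets at most one of them, and we delete one arc so as to isolate it. Since $|V_{10}|\geq r$, the only other possibility is that $V_{01}=\emptyset$ and $|V_{10}|=r\leq1$.

Suppose that $V_{10}=\{z\}$. If there is an arc from $V_{00}$ to $V_{11}$, let $M$ consist of it. If not, the degree condition forces $|V_{00}|=|V_{11}|=(n-1)/2$, and every vertex of $V_{00}$ sends an arc to $z$. We may then give $z$ type $00$.

So let $V=V_{00}\cup V_{11}$ and, by symmetry, $|V_{00}|\leq n/2$. Each vertex of $V_{00}$ has an out-neighbour and an in-neighbour in $V_{11}$. If there are two disjoint arcs between the classes in opposite directions, let $M$ consist of them. Otherwise, for all distinct $u,u'\in V_{00}$, the sets $N^+(u)\cap V_{11}$ and $N^-(u')\cap V_{11}$ are the same singleton. Hence one vertex meets all arcs between the classes, and the degree condition gives $D\cong J_n$.

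(ii) Let $r'=\min\{r,-k-2\}$, and let $X,Y,Z$ witness $r'\in\Lambda(H)$. Take $M$ with $r-r'$ arcs from Lemma~\ref{lem:supply}(ii). At least $r'$ vertices of $V_{10}$ lie outside $V(M)$. Use $r'$ of them to represent $Z$ and to subdivide each arc from $Y$ to $X$ once. Map $X$ and $Y$ to core vertices outside $V(M)$ of types $00$ and $11$, respectively. All pairs to be joined are neutral, and both states occur because $X,Y\neq\emptyset$. By \eqref{eq:pieces}, equally many pieces of types $01$ and $10$ remain. Insert them two at a time, and insert each piece of type $ss$ into a pair of state $s$.
\end{proof}

We turn to EC2 and EC3. A \emph{plan} consists of an injection $\phi:V(H)\to V$ and a set $M$ of at most $3\zeta n$ crossing arcs containing no cycle, such that for some $x\in V(H)$:
\begin{itemize}
\item the in- and out-degree of $\phi(x)$ in $M$ are at most those of $x$ in $H$;
\item no other branch vertex lies in $V(M)$;
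\item all remaining vertices have in- and out-degree at most $1$ in $M$.
\end{itemize}
The component of $M$ at $\phi(x)$ consists of paths that start or end there and are otherwise disjoint. We call them \emph{legs}. The pieces of a plan are those pieces that contain no branch vertex. The plan is \emph{balanced} if $c(M)=\Phi(\phi)+r$.

\begin{lemma}\label{lem:complete}
In EC2 or EC3, if there is a balanced plan, then $D$ has a spanning $H$-subdivision.
\end{lemma}

\begin{proof}
Assign the legs to distinct arcs at $x$ of the right direction, list the pieces along one arc of $H$, and make all connections by Lemma~\ref{lem:connect}. This gives an $H$-subdivision $F$ on $O(\zeta n)$ vertices that contains a port and all non-core vertices. Its crossing arcs are exactly those of $M$. By Lemma~\ref{lem:charge}, $V\setminus V(F)$ has equally many vertices of types $01$ and $10$. This number is positive by (L4), so Lemma~\ref{lem:insert} applies.
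\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:plan}
In EC2 or EC3, suppose that $kn>\min\{h^2/6,\,2\Delta^2\}$, where $\Delta=\Delta(H)$. Then there is a balanced plan with at most $|r|+h/2$ arcs.
\end{lemma}

\begin{proof}
Note that $k\geq1$. If $\mu=0$, assume $r\geq0$, take $r$ positive arcs from Lemma~\ref{lem:supply}(i), and choose $\phi$ avoiding them with $\Phi(\phi)=0$.

Let $\mu\geq1$, and use the notation of Lemma~\ref{lem:H}. If $H$ has to be reversed, we also reverse $D$ and exchange the maps $a$ and $b$. Name the labels so that $r\geq0$ if $kn\leq2\Delta^2$ and $d^-\geq\mu+2$, and so that $q\geq k/2$ otherwise. Suppose that the required plan does not exist.

Call a set of crossing arcs \emph{$v$-admissible} if it contains no cycle, $v$ has out-degree at most $d^+$ and in-degree at most $d^-$ in it, and all other in- and out-degrees are at most $1$.

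\begin{claim}\label{claim}
If $v$ has a type $\tau$ for which $\Phi_\tau$ is defined, then every $v$-admissible set of positive arcs has size less than $\Phi_\tau+r$.
\end{claim}

\begin{proof}
Suppose not. If $\Phi_\tau+r\geq0$, pass to a subset of exactly this size. If $\Phi_\tau+r<0$, take a linear forest of $1-r$ negative arcs from Lemma~\ref{lem:supply}(i). At most one of them meets $v$, since $\tau\neq01$, so we can keep $-\Phi_\tau-r$ of them that avoid $v$. In either case, map $x$ to $v$. Map the other vertices of $H$ to unused vertices of $V_{10}\cup V_{01}$, according to the signs that give $\Phi_\tau$. This is a plan of the required kind, a contradiction.
\end{proof}

Apply Lemma~\ref{lem:forest} to the digraph of positive arcs, obtaining $M,N,X,Y$. Any $\max\{\mu+r,0\}$ arcs miss some vertex of $V_{10}$. So Claim~\ref{claim} and Lemma~\ref{lem:supply}(i) give
\begin{equation}\label{eq:N}
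r<N<\mu+r\leq3\zeta n.
\end{equation}
Hence both $S_0$ and $T_1$ have at least $0.49n$ vertices outside $V(M)$. In particular, $|Y|\geq p$ and $|X|\geq q$.

Let $v\in X$ have type $\tau\in\{10,00\}$ and be the tail of $s(v)$ spare arcs. Add $\min\{s(v),d^+-1\}$ of these arcs to $M$. If $d^-=0$, also delete any arc of $M$ entering $v$; such an arc can exist only when $\tau=10$. The result is $v$-admissible. Since $N+d^+-2\geq\Phi_\tau+r$, Claim~\ref{claim} shows that the minimum is $s(v)$ and that
\begin{equation}\label{eq:star}
N+s(v)\leq\Phi_\tau+r,\quad\text{with strict inequality unless $d^-=0$ and $\tau=10$.}
\end{equation}

When $q\geq k/2$, put $z=N-p$ and $y=q(n-k)/(2z)$. Here $1\leq|X|\leq z\leq5\zeta n$. By \eqref{eq:pq}, exactly $(n-k)/2-z$ vertices of $T_1$ are first vertices of paths of $M$. Each receives at least $q$ positive arcs, and at most $2z$ of all these arcs are returning. So there is $v_0\in X$ with
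\begin{equation}\label{eq:avg}
s(v_0)\geq\frac{q((n-k)/2-z)-2z}{z}=y-q-2.
\end{equation}

\noindent\textbf{Case 1: $kn>2\Delta^2$.}
Here $\Delta<\sqrt{qn}$. By \eqref{eq:star}, \eqref{eq:avg} and $r-p=q-k$,
\[
\sqrt{2q(n-k)}=2\sqrt{zy}\leq z+y\leq\Delta+1+2q-k\leq\sqrt{qn}+2q.
\]
This is impossible, because $0<q\leq2\zeta n$ and $k\leq\zeta n$.

\smallskip
From now on $kn\leq2\Delta^2$, and so $h<\sqrt{6kn}$.

\smallskip
\noindent\textbf{Case 2: $d^-\leq\mu+1$ and $N\leq\mu+r-d^-$.}
If $d^-\geq1$, then \eqref{eq:star} and Lemma~\ref{lem:H}(iii) give $N+s(v_0)\leq\mu+r-1$. If $d^-=0$, they give $N+s(v_0)\leq\mu+r$, while $N\leq\mu+r-1$ by \eqref{eq:N}. In both cases Lemma~\ref{lem:H}(i) yields
\[
3N+2s(v_0)\leq3(\mu+r)-d^--1\leq h+3r-4.
\]
By \eqref{eq:avg} and the arithmetic--geometric mean inequality,
\[
\sqrt{12q(n-k)}=2\sqrt{6zy}\leq3z+2y\leq h+5q-3k.
\]
The function $\sqrt{12q(n-k)}-5q$ is increasing for $k/2\leq q\leq2\zeta n$. Therefore
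\[
\sqrt{6k(n-k)}\leq h-k/2<\sqrt{6kn}-k/2.
\]
But $\sqrt{6kn}-\sqrt{6k(n-k)}\leq k\sqrt{6k/n}<k/2$, a contradiction.

\smallskip
\noindent\textbf{Case 3: $d^-\geq\mu+2$ or $N>\mu+r-d^-$.}
By \eqref{eq:N}, we have $d^-\geq2$. If $d^-\geq\mu+2$, put $Y'=Y$, and recall that $p+q=k+r\geq k$. Otherwise $N\geq\Phi_{00}+r$. As $M$ is $v$-admissible for each $v\in V_{00}$, Claim~\ref{claim} gives $V_{00}=\emptyset$. In this case put $Y'=Y\setminus V_{11}$, and note that $p-|V_{11}|=q\geq k/2$. In both cases, with $t=|Y\setminus Y'|$, the number $\lambda=p+q-t$ satisfies $k\leq\lambda\leq4\zeta n$.

Put $\sigma=h/2+r-N>0$. By \eqref{eq:star}, $s(v)\leq\sigma$ for all $v\in X$. Every $v\in Y'$ has a type $\tau$ for which $\Phi_\tau$ is defined and $N+d^--1\geq\Phi_\tau+r$. Adding to $M$ up to $d^--1$ arcs into $v$ from outside $V(M)$ gives a $v$-admissible set. So by Claim~\ref{claim}, at most $\sigma$ positive arcs enter $v$ from outside $V(M)$.

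Counting the positive arcs into $T_1\setminus V(M)$ gives $|X|\sigma\geq0.49nq$. Counting those from $S_0\setminus V(M)$ to $Y'$ gives $|Y'|\sigma\geq0.49n(p-t)$. Hence $(N-t)\sigma\geq0.49n\lambda$, and
\[
1.4\sqrt{n\lambda}\leq(N-t)+\sigma=h/2+\lambda-k\leq\sqrt{1.5\,n\lambda}+\lambda.
\]
Since $\sqrt{1.5}<1.3$ and $0<\lambda\leq4\zeta n$, this is a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

By Section~\ref{sec:stable}, we may assume that $D$ has the labelling given by Lemma~\ref{lem:structure}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $k$ be the least integer with $kn>\min\{h^2/6,2\Delta(H)^2\}$. Then $1\leq k\leq\zeta n$ and $\delta^0(D)\geq(n+k)/2$. In EC1, apply Lemma~\ref{lem:EC1}(i). Otherwise apply Lemmas~\ref{lem:plan} and~\ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Necessity was proved in Section~\ref{sec:lower}. Assume (a)--(d), and put $k=-j$. In EC1, use Lemma~\ref{lem:EC1}(ii) and (c) if $j\geq2$. If $j\leq1$, use Lemma~\ref{lem:EC1}(i), \eqref{eq:J} and (d).

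In EC2 or EC3, it suffices to find a balanced plan. Assume $r\geq0$. If $r\geq j$, take $r-j$ positive arcs from Lemma~\ref{lem:supply}(i). By (a), we can choose $\phi$ avoiding them with $\Phi(\phi)=-j$. If $r<j$, take $M=\emptyset$; we then need $\Phi(\phi)=-r$. When $r\equiv n\pmod2$, this is possible by (a). Otherwise $D$ has a steady vertex. By (b), both $-r$ and $r$ lie in $\Sigma'(H)$. So $\Phi(\phi)=-r$ can be achieved whether this vertex has type $00$ or $11$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Orient $H$ arbitrarily and regard the host graph as a symmetric digraph. Part (i) follows from Theorem~\ref{thm:A}. In (ii), the conditions are necessary because the examples for (a), for (d), and for (c) with $r=0$ are symmetric. For sufficiency, use the last assertion of Lemma~\ref{lem:structure} in the proof above. In EC1 we have $r=0$, so (c) is needed only in the form $0\in\Lambda(H)$. In EC2 there is no steady vertex, so (b) is not used.
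\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

If $h=1$, cut up a Hamilton cycle \cite{GH}. If $m=1$, use Theorem~\ref{thm:A}. So let $h,m\geq2$, and take the labelling from Lemma~\ref{lem:structure}. Recall that now $m/n\ll\zeta\ll1/h$. Let $H_1,\ldots,H_m$ be copies of $H$, assume $n_1\leq\cdots\leq n_m$, and put $L=20h$. Then $n_m\geq10L$.

Call $v$ \emph{flexible} if it is the tail of at least $2\sqrt\zeta n$ crossing arcs, or the head of at least that many. To \emph{flip} $v$ is to change $b(v)$ or $a(v)$, respectively, and to remove $v$ from the core. We shall flip or remove from the core at most $\zeta n/4$ vertices. By the slack in Lemma~\ref{lem:structure}, we still have a $\zeta$-labelling of $D$, and of $D-W$ whenever $|W|\leq m$.

\medskip
\noindent\textbf{Case 1: EC1.}

\smallskip
\emph{Step 1: choosing crossing arcs.}
We find a linear forest $M$ of at most $|r|+4$ crossing arcs with $c(M)=r$, whose pieces have at most three vertices and include two of type $10$. Let $W$ be the set of vertices that are flexible or not steady.

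Suppose that $|W|\geq3$. After at most three flips, $|V_{01}\cup V_{10}|\geq3$. Assume $r\geq0$, so that $|V_{10}|\geq2$. Take $r+4$ arcs from Lemma~\ref{lem:supply}(ii) with $k=2$. Their paths have at most three vertices, since inner vertices lie in $V_{10}$. Delete four arcs so as to isolate two vertices of $V_{10}$.

Suppose that $|W|\leq2$, and assume $0\leq r\leq2$. Then $\delta^0(D-W)\geq(n-|W|)/2$. So each vertex in the smaller class of $D-W$ has an out-neighbour and an in-neighbour in the other class. Thus $D-W$ has at least $n/3$ arcs of each sign, and each of its vertices meets fewer than $4\sqrt\zeta n$ of them. Greedily choose $r+2$ positive and two negative arcs, all disjoint.

\smallskip
\emph{Step 2: splitting the orders.}
Let $g=2$ if $n_{m-1}\geq10L$, and $g=1$ otherwise. By \eqref{eq:pieces}, we can match the pieces of type $01$ with those of type $10$. Reserve $g$ pairs. By Lemma~\ref{lem:connect}, join each other pair into a piece of type $00$ with at most eight vertices. Let $U_1$ consist of the vertices on pieces of type $11$ and the vertices of type $11$ on no piece, and put $U_0=V\setminus U_1$. Both sets have size at least $n/3$.

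We write $n_i=n_{i0}+n_{i1}$ with $\sum_in_{is}=|U_s|$, so that both summands are at least $L$ for $i>m-g$, and one summand is zero for every other $i$. If $g=1$, put $n_{i0}=n_i$ for $i<m$; these numbers sum to at most $10Lm\leq n/10$. If $g=2$, assign $n_1,\ldots,n_{m-2}$ in turn to the side with more room. Before $n_i$ is assigned, the total room is at least $2n_i+10L$, so each side always keeps room at least $5L$. The last two orders can then be split as required.

\smallskip
\emph{Step 3: building the tiles.}
Distribute the pieces of type $ss$ so that $H_i$ receives at most $\lfloor n_{is}/L\rfloor$ of them. This is possible because there are $O(\zeta n)$ pieces and $\sum_i\lfloor n_{is}/L\rfloor\geq n/(3L)-m$. Give each of the last $g$ copies a reserved pair. Map $V(H_i)$ to unused core vertices, of type $00$ if $n_{i0}>0$ and of type $11$ otherwise. List its pieces along one arc so that consecutive pairs are neutral, and make all connections by Lemma~\ref{lem:connect}.

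The resulting subdivision $F_i$ avoids $U_s$ if $n_{is}=0$, and otherwise has a port of state $s$. If $n_{is}\geq L$, then
\[
|V(F_i)\cap U_s|\leq|V(H)|+2h+10+10n_{is}/L\leq n_{is}.
\]
If $0<n_{is}<L$, then $H_i$ has no pieces, and $|V(F_i)|\leq|V(H)|+2h\leq n_i=n_{is}$. The unused vertices of $U_s$ have type $ss$. So Lemma~\ref{lem:insert} extends each $F_i$ to have exactly $n_{is}$ vertices in $U_s$.

\medskip
\noindent\textbf{Case 2: EC2 or EC3.}

\smallskip
\emph{Step 1: choosing a plan.}
Call a piece \emph{odd} if its number of arcs plus its number of steady vertices is odd. We find a balanced plan for $H_1\cup\cdots\cup H_m$ in which at least $m-1$ pieces are odd and have at most two vertices.

Unless stated otherwise, we map $H_1,H_2,\ldots$ to unused core vertices of $V_{01}\cup V_{10}$ so that their values of $\Phi$ are $\mu,-\mu,\mu,\ldots$. These values sum to some $\Phi_0\in\{0,\mu\}$. By (L2) and (L4), we can ensure that all neutral pairs of distinct branch vertices within such a copy are arcs.

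We use the following observation. Let $W$ be a set of at most $m$ steady vertices with $\delta^0(D-W)\geq(n-|W|+k)/2$, where $k+r>0$. By \eqref{eq:pq}, $D-W$ has at least $(k+r)n/6$ positive arcs. If no vertex is the tail of $2\sqrt\zeta n$ of them or the head of $2\sqrt\zeta n$ of them, then a greedy choice gives at least
\begin{equation}\label{eq:matching}
(k+r)/(48\sqrt\zeta)\geq(h+1)(k+r)
\end{equation}
disjoint positive arcs. The same holds for negative arcs, with $k-r$ in place of $k+r$.

Suppose first that at least $m-1$ vertices are steady or flexible. After flips, we have a set $W$ of $m-1$ steady vertices, which we remove from the core. Now $D-W$ satisfies the degree condition with $k=1$. Assume $r\geq0$. While $r>0$ and some vertex of $D-W$ is the tail or the head of $2\sqrt\zeta n$ positive arcs, flip it accordingly. Each such flip reduces $r$ by $1$.
\begin{itemize}
\item If this stops with $r>0$, let $M$ consist of $r+\Phi_0$ disjoint positive arcs of $D-W$, using \eqref{eq:matching}.
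\item If $r=0$ and $m$ is even, let $M=\emptyset$.
\item If $r=0$ and $m$ is odd, apply Lemma~\ref{lem:plan} to $D-W$ to obtain $M$ and the branch vertices of $H_m$. Here $|M|\leq h/2$, and the values of the other copies sum to zero.
\end{itemize}
In each case the vertices of $W$ are the required odd pieces.

Suppose next that the set $W$ of steady or flexible vertices has size less than $m-1$. Make all of them steady and non-core, put $k=m-|W|$, and assume $r\geq0$. Let $y=\max\{k-r,0\}$. By \eqref{eq:matching}, $D-W$ has $y$ disjoint negative arcs and $y+r+\Phi_0$ disjoint positive arcs. They lie inside $V_{01}$ and $V_{10}$, respectively, and we let $M$ consist of them. Together with $W$, they provide at least $m$ odd pieces.

In all cases each piece has at most $h$ vertices. Only $H_m$ can have legs, and these have at most $h$ vertices in total.

\smallskip
\emph{Step 2: building small subdivisions.}
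In EC2, connecting paths have no steady inner vertices. By Lemma~\ref{lem:charge}, the order of the subdivision of $H_i$, for $i<m$, will then have the parity of $\mu$ plus its number of odd pieces. So in EC2 we give $H_i$ one odd piece with at most two vertices whenever $i<m$ and $n_i\not\equiv\mu\pmod2$.

In both EC2 and EC3, pair up the remaining odd pieces, giving a leftover one to $H_m$. Distribute these pairs and the pieces that are not odd so that $H_i$ receives at most $\lfloor n_i/L\rfloor$ of them. This is possible as in Case 1.

If $n_i\geq L$, build a subdivision $F_i$ of $H_i$ through its pieces and legs, as in Lemma~\ref{lem:complete}. Then
\[
|V(F_i)|\leq|V(H)|+4h+(2n_i/L+1)(h+3)\leq n_i.
\]
If $n_i<L$, then $H_i$ has at most one piece, with at most two vertices. By Lemma~\ref{lem:connect}, the path through that piece needs at most six inner vertices. For every other arc of $H_i$, the corresponding pair $uv$ is an arc of $D$ if it is neutral. If it is not neutral, it can be joined through one core vertex of type $b(u)a(v)$. Thus $|V(F_i)|\leq|V(H)|+h\leq n_i$ if there is no piece. If there is one, then $|V(F_i)|\leq|V(H)|+h+5\leq n_i+1$, and parity gives $|V(F_i)|\leq n_i$.

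\smallskip
\emph{Step 3: inserting the remaining vertices.}
The subdivisions $F_i$ have at most $\sqrt\zeta n/4$ vertices in total and cover all non-core vertices. Choose a port in each. As the plan is balanced, Lemma~\ref{lem:charge} shows that the unused vertices of types $01$ and $10$ can be grouped into pairs with one vertex of each type.

In EC2, the deficit $n_i-|V(F_i)|$ is even for $i<m$, and hence also for $i=m$. We distribute the pairs accordingly. In EC3, first give each $F_i$ with odd deficit one vertex of type $ss$, where $s$ is the state of its port. Next give one pair to each $F_i$ whose deficit is still positive. Then distribute the other pairs, and finally the other steady vertices. In both cases Lemma~\ref{lem:insert} completes the tiling. \qed

\section{Concluding remarks}\label{sec:end}

For $n\geq Ch$, Theorem~\ref{thm:A} and Proposition~\ref{prop:lower} show that the largest threshold among digraphs with $h$ arcs is
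\[
\frac n2+\frac{h^2}{12n}+O\Big(1+\frac{h^3}{n^2}\Big).
\]
For an individual $H$ and $n\geq Ch$, our results determine $\delta^*(n,H)$ unless $n\leq\min\{h^2/6,\,2\Delta(H)^2\}$ and the threshold exceeds $n/2$. In that range we have only bounds. We have not tried to optimise $C$.

Theorem~\ref{thm:C} assumes that the average order of a tile is large. By \cite{MT}, the following question has an asymptotically positive answer when $H$ is a $2$-cycle.

\begin{problem}
For fixed $H$ and sufficiently large $n$, does Theorem~\ref{thm:C} hold without the assumption $n\geq Cm$?
\end{problem}

\appendix
\section{Proof of Lemma \ref{lem:structure}}\label{app}

Since $D$ is not $\eps$-stable, there are sets $X,Y$ of size $\lceil(1/2-\eps)n\rceil$ with $e(X,Y)\leq\eps^2n^2$. Label $D$ so that $S_0=X$ and $T_1=Y$. Then $|V_{00}|=|V_{11}|$ and $0\leq|V_{01}|-|V_{10}|\leq2\eps n$.

Summing out-degrees over $X$ shows that at most $|X|(\eps+\gamma)n+\eps^2n^2\leq\eps n^2$ pairs in $S_0\times T_0$ are non-arcs. Summing in-degrees over $Y$ gives the same bound for $S_1\times T_1$. Call a vertex \emph{good} if it lies in at most $\sqrt\eps n$ neutral non-arcs. All but at most $4\sqrt\eps n$ vertices are good.

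If each of the four classes has at least $2\eps^{1/6}n$ good vertices, let the core consist of all good vertices, and put $\zeta=\eps^{1/3}$. Otherwise, one of $V_{00}\cup V_{11}$ and $V_{01}\cup V_{10}$ has at most $5\eps^{1/6}n$ vertices. In that case, let the core consist of the good vertices in the other two classes, and put $\zeta=\eps^{1/7}$.

Now relabel each non-core vertex $v$. Choose $b(v)$ so that $v$ has at least $n/5$ core out-neighbours in $T_{b(v)}$, and choose $a(v)$ so that it has at least $n/5$ core in-neighbours in $S_{a(v)}$. At most $\zeta n/20$ vertices are relabelled, so (L1)--(L4) hold with the stated slack.

Suppose that $D$ is symmetric. In the initial labelling, the reverse of an arc from $V_{10}$ to $V_{00}$ goes from $X$ to $Y$. Hence $|V_{10}||V_{00}|\leq(\eps+\eps^2)n^2$, and the core meets only two classes. Each non-core vertex has at least $n/5$ core neighbours in one of them. In EC1, give it the type of that class, and in EC2, give it the type of the other class. \qed

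\end{document}
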